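\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gr}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\tor}{\mathfrak t}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\title{A short proof of the existence of generic stabilizers for simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guralnick and Lawther proved that a simple algebraic group acting on an irreducible module, or on one of its Grassmannian varieties, has a generic stabilizer, apart from one exception in characteristic $2$. They did so by calculating all the stabilizers. We give a much shorter proof. A valuation argument shows that the stabilizer is trivial unless some one-parameter subgroup has a large fixed variety, and this replaces the analysis of conjugacy classes by a count of weights. In the cases left over we show that the stabilizer of a generic point is conjugate to a group defined over the ground field, usually without identifying it.
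\end{abstract}

\maketitle

\section{Introduction}

We begin with the theorem and its background. We then fix notation and list the results to be quoted.

\subsection{Statement of the main result}

Throughout, $K$ is an algebraically closed field of characteristic $p$, where $p=\infty$ means characteristic zero. We let $G$ be a simple algebraic group over $K$ and $V$ a non-trivial irreducible $G$-module of dimension $d$. The variety of $k$-dimensional subspaces of $V$ is written $\Gr_k(V)$.

\begin{defn}
An action on an irreducible variety has a \emph{generic stabilizer} if the stabilizers of the points of some dense open set are all conjugate. It has a \emph{semi-generic stabilizer} if, taken modulo the kernel of the action, they are all isomorphic.
\end{defn}

Our purpose is to reprove the following result \cite[Theorem~1]{GL}.

\begin{theorem}[Guralnick--Lawther]\label{main}
\begin{itemize}
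\item[(i)] $G$ has a generic stabilizer on $V$.
\item[(ii)] Let $1\le k\le d/2$. Then $G$ has a generic stabilizer on $\Gr_k(V)$, unless $p=2$, $k=4$ and $V$ is the spin module for $G=B_3$ or $C_3$. In that case there is a semi-generic stabilizer and no generic stabilizer.
\end{itemize}
\end{theorem}

In characteristic zero, generic stabilizers on modules exist by a theorem of Richardson \cite{Ri1}, and their study through weights goes back to \cite{AVE}. In positive characteristic Martin \cite{Ma} proved existence when the stabilizers on a dense open set are $G$-completely reducible, but that hypothesis fails for a number of the actions in Theorem~\ref{main}. The only earlier proof known to us is that of \cite{GL}; the extension of (i) to group schemes in \cite{GG} depends on it. It bounds the fixed varieties of semisimple and unipotent elements class by class, and then computes each non-trivial stabilizer.

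We shorten both halves. For the first, we regard an element stabilizing a generic subspace as an algebraic function on the Grassmannian. Unless it is central it has a pole, and the Cartan decomposition at the pole gives an inequality involving only weights (Proposition~\ref{pole}). For the second, we avoid computing stabilizers: it is usually enough to trap one between two fixed groups whose quotient is a finite extension of a torus. Some case analysis remains, as the exception suggests it should. We prove Theorem~\ref{main} in full, but we do not recover the tables of stabilizers in \cite{GL}.

The closest precedent for Proposition~\ref{pole} is Schwarz's result that the principal isotropy group of a $2$-large complex representation is its kernel \cite[Corollary~7.7]{Schw}. Our use of periodic gradings follows Vinberg \cite{Vi} and Levy \cite{Le}; they were applied to generic stabilizers in \cite{GG2,GL}. No result of \cite{GL} is assumed, but we borrow several devices from it:
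\begin{itemize}
\item monotonicity in $k$, and the count in Lemma~\ref{avg}(i);
\item the passages from $G$ to $G\times\SL_k$ and from $B_n$ to $D_{n+1}$;
\item the test vectors for $A_3$, $B_2$ and $C_4$, and the shape of the family of subspaces in Proposition~\ref{D5}.
\end{itemize}

Section~\ref{TGS} reduces the theorem to the cases of Table~\ref{tab}. Section~\ref{methods} sets out methods for these cases, and Section~\ref{rest} applies them.

\subsection{Notation}

We take $G$ simply connected, with Lie algebra $\g$, maximal torus $T$, root system $\Phi$ and Weyl group $W$. The highest root is $\theta$, the highest short root is $\theta_s$, and the highest weight of $V$ is $\lambda$. We use Bourbaki's numbering and work up to graph automorphisms. The classical types $A_{n-1}$, $B_n$, $C_n$, $D_n$ have the usual coordinates $\ve_1,\dots,\ve_n$. We write $\Sigma(\mu)$ for the set of conjugates of dominant weights $\preceq\mu$, and $q>1$ denotes a power of $p$.

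Fix an algebraically closed field $\KK$ of infinite transcendence degree over $K$. A $\KK$-point of an irreducible $K$-variety is \emph{generic} if it lies in no proper closed $K$-subvariety. Put $X=\Gr_k(V)$, and let $S\le G(\KK)$ be the stabilizer of a generic point of $X$. If $Y\subseteq X$ is irreducible and $GY$ is dense, then up to conjugacy we may compute $S$ at a generic point of $Y$. As in \cite{GL}, we say that $X$ \emph{has TGS} (trivial generic stabilizer) if $S$ is central.

Let $\tau$ be a non-zero cocharacter of $T$. The \emph{level} $c$ is the multiset of weights $\mu$ of $V$ with $\mu(\tau)=c$, and $d_c$ is its size. List the sizes as $a_1\ge a_2\ge\cdots$, and put
\[
r_i=d-a_i,\qquad r=r_1,\qquad z=|\{\alpha\in\Phi:\alpha(\tau)=0\}|,\qquad N=|\Phi|-z .
\]
Subscripts $s$ and $l$ on $N$ and $z$ restrict the count to short or long roots. For any multiset $O$ of weights we define $r(O)$ in the same way, so that $r(O\sqcup O')\ge r(O)+r(O')$. In type $A_{n-1}$, the \emph{type} of $\tau$ is the partition of $n$ formed by the multiplicities of its coordinates.

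\subsection{Weights, modules and other quoted results}\label{quoted}

Call $p$ \emph{special} if it is the ratio of the squared lengths of two roots. Call $V$ \emph{basic} if $\lambda$ is $p$-restricted and, for special $p$, orthogonal to the long simple roots. Besides standard structure theory, Witt's theorem and triality \cite{SV}, we use the following.

\begin{itemize}
\item[(Q1)] Every non-trivial irreducible module is a tensor product of pull-backs of basic modules along distinct composites of Frobenius maps and special isogenies \cite{St}.
\item[(Q2)] If $\lambda$ is $p$-restricted, $p$ is not special and $(G,p)\ne(G_2,2)$, then the set of weights of $V$ is $\Sigma(\lambda)$ \cite{Pr}.
\item[(Q3)] The minuscule weight has multiplicity at least $2$ in the irreducible modules $(A_4,\om_1+\om_3)$, $(B_3,\om_1+\om_3)$, $(C_5,\om_3)$, $(D_4,\om_3+\om_4)$, and in $(A_3,\om_1+\om_2)$ if $p\ne3$ \cite{Lub}.
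\item[(Q4)] If the Lie algebra of a simple group is graded by a cocharacter, and $p$ is not special, then the centralizer of the cocharacter has finitely many orbits on each piece of non-zero degree \cite{Ri2,ABS}.
\item[(Q5)] Pairs of alternating forms are classified up to congruence by their Kronecker invariants \cite{Scha}. In particular, in odd dimension one congruence class is dense.
\item[(Q6)] $G$ has finitely many unipotent classes \cite{Lus}, and finitely many classes of homomorphisms from a given finite group of order prime to $p$ \cite{Sl}.
\end{itemize}

The isogenies in (Q1) are bijective, so we may assume that $V$ is basic or is a tensor product with at least two factors.

The conclusion of (Q2) holds for every basic module except the $6$-dimensional module for $G_2$. Indeed, for special $p$ apply (Q2) to the simply laced subgroup generated by the short root groups, which has the same root lattice and the same Weyl orbit of $\lambda$. For $(G_2,2)$ the other basic modules are the adjoint and Steinberg modules.

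\section{Actions having TGS}\label{TGS}

In this section we obtain a numerical condition which implies TGS. We then verify it outside a short list of cases.

\subsection{A condition implying TGS}

\begin{prop}\label{pole}
If $X$ does not have TGS, there are a cocharacter $\tau\ne0$ and integers $0\le k_c\le d_c$ with sum $k$ such that
\[
\sum_{c>c'}k_c(d_{c'}-k_{c'})\le\tfrac12N+1,\qquad
\sum_{c<c'}k_c(d_{c'}-k_{c'})\le\tfrac12N+1 .
\]
\end{prop}

\begin{proof}
The generic point $x$ is fixed by a non-central $g\in G(L)$ for some finite extension $L$ of $K(X)$. Let $Z$ be the normalization of $X$ in $L$. The rational map $g:Z\dashrightarrow G$ is not constant, since an element fixing all of $X$ is central. As $Z$ is normal and projective and $G$ is affine, $g$ has a pole along a prime divisor of $Z$. Let $\mathcal O$ be the completed local ring of that divisor, with uniformizer $t$, and let bars denote reduction modulo $t$. The point $x$ extends to $X(\mathcal O)$. Since $Z\to X$ is finite, $\bar x$ is a generic point of a divisor of $X$.

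The Cartan decomposition \cite{IM} gives $g=a\,\tau(t)\,b$ with $a,b\in G(\mathcal O)$, and $\tau\ne0$ because of the pole. View $y=bx$ and $y'=a^{-1}x$ as direct summands of $V\otimes\mathcal O$. Then $\tau(t)y$ and $y'$ are lattices in the same vector space. By elementary divisors there are a basis $y_1,\dots,y_k$ of $y$ and integers $c_i$ such that the vectors $y_i'=t^{-c_i}\tau(t)y_i$ form a basis of $y'$. Both $y_i$ and $y_i'$ are integral, so in the grading of $V$ by $\tau$ we have
\[
\bar y_i\in V_{\ge c_i},\qquad \bar y_i'\in V_{\le c_i}.
\]
Hence $\dim(\bar y\cap V_{>c})+\dim(\bar y'\cap V_{\le c})\ge k$ for all $c$. Define the $k_c$ by $\sum_{c'\ge c}k_{c'}=\dim(\bar y\cap V_{\ge c})$. Then $\bar y$ and $\bar y'$ lie respectively in the Schubert varieties
\begin{align*}
X^+&=\{U:\dim(U\cap V_{\ge c})\ge\textstyle\sum_{c'\ge c}k_{c'}\text{ for all }c\},\\
X^-&=\{U:\dim(U\cap V_{\le c})\ge\textstyle\sum_{c'\le c}k_{c'}\text{ for all }c\},
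\end{align*}
whose codimensions are the two sums in the statement. Each is stable under a parabolic subgroup of codimension $N/2$. So $GX^\pm$ is closed, of dimension at most $\dim X^\pm+N/2$. It contains $\bar x$, and hence a divisor.
\end{proof}

Adding the two inequalities leads us to consider
\[
D=\sum_ck_c(d_c-k_c),\qquad B=k(d-k)-D,\qquad \delta=k(d-k)-|\Phi|-2 .
\]
We say that $V$ satisfies $(\dag_k)$ if, for all $\tau\ne0$ and all $(k_c)$ as above,
\[
B>N+2,\qquad\text{or equivalently}\qquad D<z+\delta .
\]

\begin{lem}\label{mono}
\begin{itemize}
\item[(i)] If $(\dag_k)$ holds, then $\Gr_{k'}(V)$ has TGS for $k\le k'\le d/2$.
\item[(ii)] If always $r>N+2$, then $(\dag_1)$ holds. If always $r>\frac12N+2$, then $(\dag_2)$ holds.
\item[(iii)] For $k=2$ we have $B\ge\min(2r,\,r+r_2-2)$. For $k=3$ we have
\[
B\ge\min(3r,\ 2r+r_2-4,\ r+r_2+r_3-6),
\]
which is at least $2r+\min(r,\lceil d/2\rceil-4)$ if $d\ge10$.
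\end{itemize}
\end{lem}

\begin{proof}
Lowering $k_j$ by one lowers $B$ by $\sum_{c\ne j}(d_c-2k_c)$. Choose $j$ with $2k_j>d_j$ if possible, and any $j$ with $k_j>0$ otherwise. If $\sum k_c\le d/2$, the amount is then non-negative. So $(\dag_k)$ implies $(\dag_{k'})$, and Proposition~\ref{pole} gives (i). For the rest, evaluate $B$ on the partitions of $k$, and use $r_2\ge d/2$ and $r_3\ge2d/3$.
\end{proof}

\begin{lem}\label{sub}
Suppose that the image of $G$ in $\SL(V)$ is a proper subgroup of a simple group $G'$ in which a generic point of $X$ has finite stabilizer. Then $X$ has TGS for $G$.
\end{lem}

\begin{proof}
Take $x$ generic, and $g\in G'$ generic over $K(x)$. Then $gx$ is generic. A non-central $h\in G'_x$ has normal closure $G'$, so $ghg^{-1}$ is not in the image of $G$.
\end{proof}

\subsection{Bounds for levels}

In type $A_{n-1}$, let $\tau$ have coordinates $t_i$ and type $(n_1,n_2,\dots)$. For $a,b\ne0$ the Cauchy--Schwarz inequality gives
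\begin{equation}\label{CS}
|\{(i,j):at_i+bt_j=c\}|\le\textstyle\sum n_i^2=n^2-N=z+n .
\end{equation}

\begin{lem}\label{six}
For $(A_5,\om_3)$ we have $2r\ge N$. If the type of $\tau$ has an odd part, then $2r\ge N+2$.
\end{lem}

\begin{proof}
The types $(5,1)$, $(4,2)$, $(3,3)$ give $(r,N)=(10,10)$, $(8,16)$, $(11,18)$. Now suppose $J$ is a set of $3$, $4$ or $5$ indices on which $\tau$ has distinct coordinates. Group the $3$-subsets according to their part outside $J$. Two members of a group which differ in only one index lie on different levels. So $a_1\le8$, $6$ or $4$, and $2r\ge24$, $28$ or $32$, respectively. A type with three parts has $N\le22$, except that $N=24$ for $(2,2,2)$. One with four parts has $N\le26$, and always $N\le30$.
\end{proof}

\begin{lem}\label{avg}
Let $O$ be a $W$-orbit of non-zero weights.
\begin{itemize}
\item[(i)] If $\alpha(\tau)\ne0$, then $r(O)$ is at least half the number of weights in $O$ not orthogonal to $\alpha$.
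\item[(ii)] Let $\Phi'$ be the set of roots of one length, $N'$ of which are non-zero on $\tau$. Then $r(O)\ge\rho|O|N'/|\Phi'|$ with $\rho=\frac12$. We may take $\rho=\frac23$ if some weight in $O$ is regular on a subsystem $A_2\subseteq\Phi'$, and $\rho=\frac34$ if one restricts to $\om_3$ on a subsystem $A_5\subseteq\Phi'$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), such a weight $\mu$ and $s_\alpha\mu$ lie on different levels. For (ii), let $\Psi\subseteq\Phi'$ be the relevant subsystem $A_1$, $A_2$ or $A_5$, and let $O_0\subseteq O$ be a $W(\Psi)$-orbit of size $2$, $6$ or $20$. For any cocharacter, the proportion of $O_0$ off a given level is at least $\rho$ times the proportion of $\Psi$ not vanishing on the cocharacter. For $A_2$ this holds because a line meets a circle at most twice, and for $A_5$ it is Lemma~\ref{six}. Now average over the $W$-conjugates of $\tau$.
\end{proof}

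Let $\Gamma=\sum\rho|O|$, summed with multiplicity over the orbits of non-zero weights of $V$, with all $\rho=\frac12$ if there are two root lengths. Some $\Phi'$ has $N'/|\Phi'|\ge N/|\Phi|$. Writing $N_0$ for the least possible value of $N$, we obtain
\begin{equation}\label{Gamma}
r\ge\Gamma N/|\Phi|,\qquad\text{so $(\dag_1)$ holds if }\ \Gamma>\Delta:=|\Phi|(1+2/N_0).
\end{equation}
The values are as follows.
\[
\begin{array}{c|cccccccc}
 &A_{n-1}&B_n,C_n&D_n&G_2&F_4&E_6&E_7&E_8\\ \hline
N_0&2n-2&4n-2&4n-4&10&30&32&54&114\\
\Delta&n^2&4n^3/(2n-1)&n(2n-1)&{<15}&{<52}&{<77}&{<131}&{<245}
\end{array}
\]

\subsection{Exclusion of large modules}

For $A_1$ all weight multiplicities are $1$, so $B=k(d-k)$ and $N=2$. Thus $(\dag_k)$ holds unless $k=1$ and $d\le5$, or $(d,k)=(4,2)$. For the rest of Section~\ref{TGS} the rank is at least $2$.

\begin{prop}
Let $V$ be basic with $\lambda\succeq\theta$. Then $(\dag_2)$ holds unless $(G,\lambda)=(A_2,\theta)$. Also $\Gr_1(V)$ has TGS unless $\lambda=\theta$, or $\lambda=2\ve_1$ for $B_n$ or $D_n$ (including $D_3$), or $(G,\lambda)=(A_2,3\om_1)$.
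\end{prop}

\begin{proof}
The weights include $0$ and all roots. Let $\Lambda'$ be the multiset of further non-zero weights. Every orbit in $\Lambda'$ has weights of both signs on $\tau$.

At least $N$ weights lie off level $0$, and at least $N+2$ if $\Lambda'\ne\emptyset$. Here $N\ge6$ unless $G=A_2$. Off a level $c>0$ lie the zero weight and $\frac12N+z$ non-positive roots. If $z=0$, the roots on the level are pairwise non-acute and hence independent. So two more roots lie off it, or one for $A_2$, in which case $\Lambda'$ supplies another weight. Negative levels are similar. Thus $r>\frac12N+2$ unless $(G,\lambda)=(A_2,\theta)$.

Suppose that $\lambda\ne\theta$ and $\Gr_1(V)$ does not have TGS. By Proposition~\ref{pole}, some level $c$ has at most $\frac12N+1$ weights on either side. If $c\ne0$, one side contains $\frac12N$ roots, the zero weight and a member of $\Lambda'$, which is too many. So $c=0$, and $\Lambda'=W\lambda$ has just two weights off that level.

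Lemma~\ref{avg}(ii) now gives $|W\lambda|\le4|\Phi|/N_0$, so $G$ is classical and $|W\lambda|\le2n$. Regular weights of $A_2$ have $r(W\lambda)\ge4$, and multiples of $\om_2$ for $A_4$ have $r(W\lambda)\ge3$. Hence $\lambda=a\ve_1$ for some realization of $G$ as a classical group. The weight $(a-1)\ve_1+\ve_2$ must be a root, which leaves the stated cases.
\end{proof}

\begin{prop}
Condition $(\dag_1)$ holds for $(A_{n-1},\om_3)$ with $n\ge10$, and for $(A_{n-1},\om_j)$, $4\le j\le n/2$, and $(D_n,\om_n)$ with $n\ge9$. Condition $(\dag_2)$ holds for $(A_{n-1},\om_3)$ with $n=7,8,9$, and for $(A_7,\om_4)$, $(D_7,\om_7)$, $(D_8,\om_8)$.
\end{prop}

\begin{proof}
Here $\Gamma=\frac34d$. In the first list $\Gamma>\Delta$ except for $(A_9,\om_3)$. There we sum Lemma~\ref{six} over the $6$-subsets of indices, so that each weight is counted $35$ times and each root $70$ times. Some coordinate value of $\tau$ occurs $1,2,3,4$ or $5$ times. It then occurs an odd number of times in $126$, $112$, $98$, $104$ or $110$ of the subsets. Hence $70r\ge70N+196$, as required.

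In the second list \eqref{Gamma} gives $r>\frac12N+2$, except for $A_6$ with $N=12$ and $D_7$ with $N=24$. In those cases Lemma~\ref{avg}(i) gives $r\ge10$ and $r\ge16$.
\end{proof}

\begin{prop}
Let $V$ be basic, with $\lambda$ not minuscule, $\lambda\not\succeq\theta$ and $\lambda\ne\theta_s$. Exclude $(A_{n-1},2\om_1)$ and $(C_3,\om_3)$. Then $(\dag_2)$ holds for $(B_2,\om_1+\om_2)$, $(C_4,\om_3)$, $(C_4,\om_4)$, and $(A_3,\om_1+\om_2)$ with $p=3$. In all other cases $(\dag_1)$ holds.
\end{prop}

\begin{proof}
We use that $V$ has all the weights in $\Sigma(\mu)$ for dominant $\mu\preceq\lambda$. If $\mu$ is listed in (Q3), then $V$ has an \emph{extra orbit}: either $W\lambda$, or a second copy of the minuscule orbit.

\emph{Type $A_2$.} We may assume $\lambda\succeq\mu=(2,0,-1)$. A line contains at most $4$ of the $12$ points of $\Sigma(\mu)$, and at most $3$ if it is not parallel to a root. So $r\ge8$ for $N=4$, and $r\ge9$ for $N=6$.

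\emph{Type $A_3$.} If $\lambda\succeq(2,1,0,-1)$ then $\Gamma\ge19$. Otherwise we may assume $\lambda\succeq(2,1,0,0)$. Consider the $16$ weights $2\ve_i+\ve_j$ and $\ve_i+\ve_j+\ve_l$. The types $(3,1)$, $(2,2)$, $(2,1,1)$, $(1^4)$ have $N=6,8,10,12$. We claim that their levels have size at most $7,6,5,3$.

The first two bounds are immediate. For the third, merge the two equal coordinates. The weights become eight points of a plane triangular array, two of multiplicity $3$ and the others of multiplicity at most $2$. A level contains at most two of these points, and not both triple ones. For the fourth, write weights as triples of indices, and use the chains
\[
112,122,223,233,334,344;\qquad113,123,133,134,144,244;\qquad114,124,224,234.
\]
So the $16$ weights give $r\ge N+1$, and $r\ge N+3$ if $N=6$. This yields $(\dag_2)$. For $N\ge8$ an extra orbit adds at least $2$, by Lemma~\ref{avg}(ii), which yields $(\dag_1)$.

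\emph{Type $A_{n-1}$, $n\ge5$.} Up to duality, $\lambda\succeq(2,1^{j-2},0,\dots,0)$ with $3\le j\le n-1$. If $j\ge4$ and $n\ge6$, then $\Gamma\ge\frac23n\binom{n-1}2>n^2$. If $j=4$ and $n=5$, the extra orbit gives $\Gamma\ge25$. This suffices unless $N=8$, when Lemma~\ref{avg}(i) gives $r\ge12$.

If $j=3$, let $r'$ and $r''$ count the weights $2\ve_i+\ve_j$ and $\ve_i+\ve_j+\ve_l$ off a given level. At least four $4$-subsets of indices carry a non-constant part of $\tau$. Summing the inequality for $A_3$ over all $4$-subsets therefore gives
\[
\tbinom{n-2}2r'+(n-3)r''\ge\tbinom{n-2}2N+4 .
\]
Lemma~\ref{avg}(i) gives $r''\ge\binom{n-2}2$, and so $r'+r''>N+2$.

\emph{Type $B_n$.} Here $\lambda\succeq\mu=\om_1+\om_n$, and $|\Sigma(\mu)|=(n+1)2^n>2\Delta$ for $n\ge4$. For $n=3$ the $32$ weights lie on $12$ lines parallel to a short root which is non-zero on $\tau$. With the extra orbit, $r\ge20+4$. For $n=2$ a line contains at most $4$ of the $12$ weights, so $r\ge8$ and $(\dag_2)$ holds. If $\lambda\ne\mu$ the weights include a $4\times4$ grid, and $r\ge12$.

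\emph{Type $C_n$, $n\ge3$.} Suppose first that $\lambda=\om_{2j}$ with $j\ge2$. For $n\ge5$ there are at least $16\binom n4+2n(n-1)>2\Delta$ non-zero weights. For $n=4$, Lemma~\ref{avg} gives $r\ge\frac23N_s+8>\frac12N+2$.

Otherwise $\lambda\succeq\om_3$. For $n\ge6$ we have $|W\om_3|>2\Delta$. For $n=5$, using the extra orbit, $r\ge\frac43N_s+N_l>N+2$. For $n=4$ we have $r\ge\frac89N_s+\frac12N_l>\frac12N+2$. If $n\le4$ and $\lambda\ne\om_3$, then $\lambda\succeq\om_1+\om_2$. For $n=4$ this gives $88>2\Delta$ weights. For $n=3$ it gives $38$ weights on $14$ lines parallel to any short root, so $r\ge24$.

\emph{Type $D_n$.} There is an orbit with $\rho=\frac23$ of size $8\binom n3$ or $n2^{n-1}$, which suffices for $n\ge5$. For $n=4$ the extra orbit gives $\Gamma\ge\frac{64}3+8>28$.

\emph{Types $E_6$ and $E_7$.} There is an orbit of size $216$ or $576$ respectively.
\end{proof}

\begin{prop}
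If $V$ is a tensor product, then $X$ has TGS, unless $k=1$ and $V$ is a twist of $(A_{n-1},\om_1+q\om_1)$ or $(A_{n-1},\om_1+q\om_{n-1})$.
\end{prop}

\begin{proof}
For the two modules named, \eqref{CS} gives $r\ge N$. As $r_2\ge5$, condition $(\dag_2)$ holds. By the Lang--Steinberg theorem they have a dense orbit on $\Gr_1(V)$, whose stabilizer is finite by dimension. Lemma~\ref{sub} therefore covers the product of two twists of the natural module for $B_n$ or $C_n$.

In general write $V=V_1\otimes V_2$, where $V_1$ is a factor from (Q1) with the greatest number $d'$ of non-zero weights. Then
\[
r\ge r(V_1)\dim V_2\ge d'\dim V_2\cdot N/(2|\Phi|),
\]
so $(\dag_1)$ holds if $d'\dim V_2>2\Delta$. Apart from the modules already treated, this leaves the following products of two twisted factors. In type $A$ the second factor is natural or its dual.
\begin{itemize}
\item $A_2$, with $V_1$ of weight $2\om_1$ or $\theta$. Here $r\ge3\cdot3$.
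\item $A_3$ or $A_4$, with $V_1$ of weight $\om_2$. If $\tau$ has three distinct coordinates, then $r(V_1)\ge2(n-2)$, which suffices. Otherwise $r\ge\max(n\,r(V_1),\binom n2r(V_2))$. This is at least $12$ for $n=4$ and $15$ for $n=5$, while $N\le8$ and $N\le12$.
\item $B_2$, with factors of weights $\om_1$ and $\om_2$. Each has four non-zero weights. If $N=6$, these have level sizes $(2,2)$ and $(1,2,1)$ in some order, so $r\ge16-6$. If $N=8$, then $r\ge3\cdot4$.\qedhere
\end{itemize}
\end{proof}

\subsection{Higher Grassmannian varieties of small modules}

\begin{lem}\label{level}
Let $a$ be the size of a level.
\begin{itemize}
\item[(i)] For $(A_5,\om_2)$, $(A_6,\om_2)$, $(D_5,\om_5)$ and $(E_6,\om_1)$ we have $3a\le z+3\operatorname{rank}G$. In rank $5$ we have $a\le10$. In rank $6$, either $a\le15$ or $(a,z)=(16,40)$.
\item[(ii)] For $(E_7,\om_7)$ we have $3a\le z+33$, unless $z=60$ and the level sizes are $12,32,12$.
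\end{itemize}
\end{lem}

\begin{proof}
The roots of $G$ and the weights of $V$ are the parts of degree $0$ and $1$ of a graded root system of rank one higher: $D_6$, $D_7$, $E_6$, $E_7$ or $E_8$. For a level $c$, the roots $\mu$ with $\mu(\tau)=c\deg\mu$ form a subsystem of rank at most $\operatorname{rank}G$. It has $z$ roots of degree $0$ and $a$ of degree $1$. We add up the contributions of its components.

A non-trivially graded component with degrees in $\{0,\pm1\}$ contributes to $(a,z)$ as follows:
\begin{gather*}
A_{i+j-1}:\ (ij,\ i^2+j^2-i-j);\qquad E_6:\ (16,40);\qquad E_7:\ (27,72);\\
D_m:\ \bigl(2m-2,\ 2(m-1)(m-2)\bigr)\ \text{ or }\ \bigl(\tbinom m2,\ m^2-m\bigr).
\end{gather*}
So $3a-z$ is at most three times the rank in ranks up to $6$, and is at most $24$ in rank $7$. Part (i) follows.

In (ii), one component may contain the unique root of degree $2$. If it has rank $m$ and Coxeter number $h$, it contributes $a=2h-4$ and $3a-z=(10-m)h-18$. This is at most $3m+12$ unless the component is $E_7$, which is the stated exception.
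\end{proof}

\begin{prop}
Condition $(\dag_4)$ holds for $(A_5,\om_2)$ and $(E_6,\om_1)$, and $(\dag_5)$ holds for $(D_5,\om_5)$.
\end{prop}

\begin{proof}
We use the argument behind Hoffman's bound for graphs. Two weights have inner product $2-\kappa$, $1-\kappa$ or $-\kappa$, according as they are equal, differ by a root, or neither; here $\kappa$ is given below. The sum of the weights on a level of size $a$ has non-negative norm. So the level contains at least $\kappa a^2-2a$ ordered pairs differing by a root. Each root is the difference of the same number $m$ of pairs. Hence
\[
D-z\le\sum_{k_c>0}f(k_c,d_c),\qquad
f(j,a)=j(a-j)-\frac{\kappa a^2-2a}m\le\frac{(mj+2)^2}{4\kappa m}-j^2 .
\]
The resulting bounds for $f(j,a)$ are as follows; the last one for $D_5$ uses $a\le10$.
\[
\begin{array}{c|ccc|cccc}
 &\kappa&m&\delta&j=1&j=2&j=3&j=4\\ \hline
A_5&2/3&4&12&19/8&43/8&75/8&\\
D_5&3/4&4&13&2&13/3&22/3&{<11}\\
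E_6&2/3&6&18&3&33/4&16&
\end{array}
\]
They give $D-z<\delta$ except in two situations.

If only one $k_c$ is non-zero, then $D=k(a-k)$. Lemma~\ref{level}(i) gives $D-z\le9$, $10$, $17$ in the three cases.

For $E_6$ the non-zero $k_c$ may be $3$ and $1$, on levels of sizes $a$ and $a'$. Then $D=3a+a'-10\le z+8+a'$, which suffices for $a'\le9$. For $a'\ge10$ we have $f(1,a')<2$.
\end{proof}

\begin{prop}
Condition $(\dag_3)$ holds for $(A_{n-1},2\om_1)$ with $n\ge4$, for $(A_{n-1},\om_2)$ with $n\ge7$, for $(C_n,\om_2)$ with $n\ge3$, and for $(A_2,\theta)$, $(A_5,\om_3)$, $(C_3,\om_3)$, $(D_6,\om_6)$, $(E_7,\om_7)$, $(F_4,\om_4)$.
\end{prop}

\begin{proof}
By Lemma~\ref{mono}(iii), it suffices to have $2r\ge N+2$ and $d\ge10$, or $2r\ge N\ge6$ and $d\ge13$. This settles four cases.
\begin{itemize}
\item $(A_{n-1},2\om_1)$. By \eqref{CS}, $2a_1\le z+2n-1$. As $z$ is even, $2r\ge N+2$.
\item $(A_5,\om_3)$. Use Lemma~\ref{six}.
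\item $(C_n,\om_2)$. Off level $0$ lie $N_s\ge\frac12N$ weights. Any other level contains at most one of each pair of opposite short roots, and at most four roots of a subsystem $D_3$. The zero weight has multiplicity at least $n-2$, so at least $n^2\ge\frac12N$ weights lie off that level.
\item $(C_3,\om_3)$. The weights are the vertices of a cube and of an octahedron. The directions $(1,0,0)$ and $(1,1,1)$ give level sizes $5,4,5$ and $1,6,6,1$. In other directions $a_1\le4+2$, and $a_1\le4+1$ if $N=18$.
\end{itemize}

For $(D_6,\om_6)$, \eqref{Gamma} gives $r\ge\frac25N$. The bound $B\ge2r+\min(r,12)$ suffices for $N<50$, and $B\ge3r-6$ suffices for $N>40$.

For $(E_7,\om_7)$ we have $\delta=31$. Lemma~\ref{level}(ii) gives $D\le3(a_1-1)\le z+30$, or else $D\le87$ and $z=60$.

For $(A_2,\theta)$ we have $\delta=3d-17$ with $d\in\{7,8\}$. If $z=0$ then $a_1\le2$ and $D\le3$. If $z=2$ the level sizes are $2,d-4,2$, and $D\le d-3$.

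For $(F_4,\om_4)$ we have $\delta=3d-59$ with $d\in\{25,26\}$. The short roots form a system $D_4$, and (Q4) applied to it gives $a_1\le z_s+4$. If $z_s\le2$, then $D\le15$. If $z_s\in\{4,6\}$, then $z\ge6$ and $a_1\le8$, so $D\le21$; here we use that for $z_s=6$ the nine positive short roots do not all lie on one level. Otherwise $z_s=12$ and $z=18$, the level sizes are $6,d-12,6$, and $D\le3(d-15)$.

There remains $(A_{n-1},\om_2)$, where \eqref{CS} gives $2r\ge N-n$. Note that the highest level has size $\binom i2$ for some $i$, or size less than $n$.

Let $n\ge8$. Then $r_2-4$ and $r_3-6$ are at least $n+3$; for $n=8$ this is because the level sizes cannot be $14,14$. So we need only check $3r>N+2$, which follows from either $r\ge n+3$ or $r\ge\frac12N$. If $\tau$ has three distinct coordinates, then $r\ge2n-4$. If it has type $(i,j)$, then $r\ge ij=\frac12N$, or $r=\binom i2+\binom j2\ge n+3$.

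Let $n=7$, so that $\delta=10$ and $2a_1\le z+6$. If one $k_c$ is non-zero, Lemma~\ref{level} gives $D\le z+9$. If three are, then $D\le z+3+a_3$; and $a_3\le6$, since the level sizes cannot be $7,7,7$. If two are, then $D\le z+1+a_2$, so we may assume $a_2\ge9$. View a level as a graph on seven vertices. It is a disjoint union of complete bipartite graphs and at most one complete graph, so with nine edges it contains $K_5$, $K_{2,5}$ or $K_{3,3}$. Two such levels occur only for type $(5,2)$, where $D\le25$ and $z=22$.
\end{proof}

\subsection{The cases left over}

The spin module for $B_n$ is the restriction of a half-spin module for $D_{n+1}$. Propositions~\ref{graded} and \ref{D5} will show that $S$ is finite for $(D_5,k=4)$ and $(D_8,k=1)$. So by Lemma~\ref{sub}, the spin module for $B_n$ gives TGS whenever $n\ge4$ and $n+k\ge8$.

Altogether, $X$ has TGS unless $(G,\lambda,k)$ appears in Table~\ref{tab}. Entries without $q$ denote basic modules.

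\begin{table}[ht]
\caption{Remaining cases $(G,\lambda,k)$}\label{tab}
\begin{tabular}{|p{0.77\textwidth}|c|}
\hline
cases & reference\\ \hline
natural modules for classical groups, any $k$;
$(A_{n-1},\lambda,1)$ for $\lambda=2\om_1$, $\om_2$, $\om_1+q\om_1$, $\om_1+q\om_{n-1}$;
$(A_{2m},\om_2,2)$; $(A_4,\om_2,3\text{ or }4)$; $(A_{n-1},\om_3,1)$ for $n=6,7,8$;
$(A_1,3\om_1,1)$; $(A_3,\om_1+\om_2,1)$ for $p=3$;
$(B_3,\om_3,\le3)$; $(B_4,\om_4,1)$; $(C_3,\om_3,1)$; $(D_5,\om_5,\le3)$; $(D_6,\om_6,1)$; $(D_7,\om_7,1)$;
$(E_6,\om_1,\le2)$; $(E_7,\om_7,1)$; $(G_2,\om_1,\le2)$; $(G_2,\om_1,3)$ for $p=2$
& \ref{dense}\\ \hline
$(G,\theta\text{ or }\theta_s,1)$ when $0$ is a weight; $(A_{n-1},2\om_1,2)$; $(A_{2m-1},\om_2,2)$;
$(A_1,\om_1+q\om_1,2)$; $(A_2,3\om_1,1)$; $(A_2,2\om_1,3)$ & \ref{forms}\\ \hline
$(B_2,\om_1+\om_2,1)$; $(C_4,\om_3,1)$; $(B_5,\om_5,1)$; $(B_6,\om_6,1)$; $(B_4,\om_4,2)$;
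$(A_2,\theta,2)$; $(C_n,\om_2,2)$ for $n\ge3$; $(F_4,\om_4,2)$ & \ref{momentcases}\\ \hline
$(B_n\text{ or }D_n,2\ve_1,1)$; $(A_1,4\om_1,1)$; $(A_1,3\om_1,2)$; $(C_3,\om_3,2)$; $(C_4,\om_4,1)$;
$(D_5,\om_5,4)$ for $p\ne2$; $(A_5,\om_3,2)$; $(D_6,\om_6,2)$; $(A_7,\om_4,1)$; $(E_7,\om_7,2)$; $(D_8,\om_8,1)$;
$(A_5,\om_2,3)$; $(E_6,\om_1,3)$; $(A_8,\om_3,1)$; $(A_4,\om_2,5)$ & \ref{graded}\\ \hline
$(G_2,\om_1,3)$ for $p\ne2$; $(B_5,\om_5,2)$; $(D_5,\om_5,4)$ for $p=2$; $(B_4,\om_4,3)$; $(B_3,\om_3,4)$
& \ref{G2}--\ref{B3}\\ \hline
\end{tabular}
\end{table}

\section{Methods for the remaining cases}\label{methods}

Here we explain how to prove that a generic stabilizer exists without finding it. The first subsection gives the principle, and the other two give ways of applying it.

\subsection{Rigid subgroups}

Call a closed subgroup of $G(\KK)$ \emph{rigid} if it is conjugate to a subgroup defined over $K$.

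\begin{lem}\label{exist}
If $S$ is rigid, then $G$ has a generic stabilizer on $X$, and also on $V$ if $k=1$.
\end{lem}

\begin{proof}
Let $S$ be conjugate to the $K$-subgroup $S_0$. The points whose stabilizer is conjugate to $S_0$ form a constructible set defined over $K$. It contains a generic point, and hence a dense open set. The stabilizer of a generic vector is the kernel of a character of the stabilizer of its line. It is rigid too, since all characters of $S_0$ are defined over $K$.
\end{proof}

\begin{lem}\label{rigid}
A closed subgroup $R$ of $G(\KK)$ is rigid in each of the following cases:
\begin{itemize}
\item[(i)] $A\le R\le M$ for $K$-subgroups $A\trianglelefteq M$ such that $(M/A)^\circ$ is a torus;
\item[(ii)] $R$ contains a maximal torus of $G$;
\item[(iii)] $R$ is finite, of order $p$ or of order prime to $p$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Factor out $A$, so that $M^\circ$ is a torus, and replace $M$ by $RM^\circ$. Closed subgroups of $M^\circ$ are defined by characters, and hence over $K$. So we may also factor out $R\cap M^\circ$. Now $R$ is a complement to $M^\circ$, and by the Nullstellensatz there is a complement over $K$. Conjugacy classes of complements correspond to $H^1(M/M^\circ,M^\circ(\KK))$. This equals $H^1(M/M^\circ,M^\circ(K))$, because $M^\circ(\KK)/M^\circ(K)$ is uniquely divisible.

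(ii) A closed subgroup containing $T$ is generated by root subgroups and cosets of $T$ in $N_G(T)$.

(iii) By (Q6) there are finitely many classes of such subgroups of each order, so each class has a representative over $K$.
\end{proof}

\subsection{Moment maps}

We identify $\tor^*$ with the set of functionals on $\g$ vanishing on all root spaces, and write $h_\alpha\in\tor$ for the differential of $\alpha^\vee$.

\begin{lem}\label{moment}
Let $\phi:X\dashrightarrow\mathbb P(\g^*)$ be $G$-equivariant. Let $A$ be a subsystem subgroup, possibly trivial, whose roots are all long. Put $C=C_G(T\cap A)$ and $Y=\Gr_k(V^A)$. Suppose that
\begin{itemize}
\item[(a)] $k\operatorname{codim}V^A=\dim G-\dim AC$;
\item[(b)] $\phi(Y)$ contains a line $\langle\xi\rangle\subseteq\tor^*$ such that $\xi(h_\alpha)=0$ exactly for the roots $\alpha$ of $A$.
\end{itemize}
Then $S$ is rigid.
\end{lem}

\begin{proof}
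The stabilizer of any line as in (b) has identity component $TA$. The group $C$ normalizes $A$, and $\phi$ sends $Y$ into the lines of $(\g^*)^{T\cap A}$. The map $C\times\tor^*\to(\g^*)^{T\cap A}$ is smooth at $(1,\xi)$. So for $y$ in a dense open subset $Y_0$ of $Y$, the line $\phi(y)$ is $C$-conjugate to a line as in (b).

An element of $G$ carrying one point of $Y_0$ to another therefore lies in $C\,N_G(TA)\,C$, which is a finite extension of $AC$. By (a), $GY_0$ is dense. After conjugation we have $A\le S\le N_G(TA)$, and Lemma~\ref{rigid}(i) applies.
\end{proof}

\subsection{Periodic gradings}

Let $H$ be a simply connected simple group whose Lie algebra $\h$ is graded by $\Z/m$. Let $G^+$ be the connected subgroup corresponding to $\h_0$. In our applications $G^+$ is a central quotient of $G\times\SL_k$, and $\h_1$ modulo its intersection with the centre of $\h$ is $V\otimes K^k$. A generic line there determines a generic point of $X$. If $S^+\le G^+$ is the stabilizer of the line, then $S$ is the projection to $G$ of the preimage of $S^+$. So it suffices to show that $S^+$ is rigid.

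\begin{lem}\label{cartan}
Suppose the grading comes from an automorphism of order $m$ prime to $p$ which stabilizes a maximal torus $T'$. Suppose that $\tor'_0=0$ and that no root vanishes on $\tor'_1$. Then $S^+$ is finite and rigid.
\end{lem}

\begin{proof}
For generic $y\in\tor'_1$, the map $\operatorname{ad}y$ is invertible on $\h/\tor'$. So $[\h_0,y]+\tor'_1=\h_1$, and $G^+\tor'_1$ is dense. The group $S^+$ normalizes $\ker\operatorname{ad}y=\tor'$, and hence lies in the finite $K$-group $N_H(T')\cap G^+$.
\end{proof}

The next lemma allows $p=m$. Here the grading is given by a homomorphism from the root lattice of $H$, relative to a maximal torus $T_H$, to $\Z/m$.

\begin{lem}\label{cyclic}
Let $H$ be simply laced and $m\in\{2,3,5\}$. Suppose there are mutually orthogonal subsystems $\Psi_1,\dots,\Psi_s$ of type $A_{m-1}$, each with a base of roots of degree $1$, such that every root orthogonal to them all has degree $0$. Then $S^+$ is rigid. It is finite if $s(m-1)=\operatorname{rank}H$.
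\end{lem}

\begin{proof}
Let $A\le G^+$ be the subsystem subgroup for the roots orthogonal to the $\Psi_i$. Let $M$ be generated by $T_H$, $A$ and the groups $\SL_m$ of the $\Psi_i$, and let $\mathfrak m$ be its Lie algebra. Let $y_i\in\h_1$ be the cyclic permutation matrix in the $i$th copy of $\mathfrak{sl}_m$. Put $y=\sum c_iy_i$ with the $c_i$ generic. The $T_H$-conjugates of such sums are dense in $\mathfrak m_1$.

A root outside $\Psi_i$ has inner products $0,\pm1$ with the roots of $\Psi_i$. So the composition factors of $\h/\mathfrak m$ for $(\SL_m)^s$ are non-trivial tensor products of exterior powers. The eigenvalues of $\operatorname{ad}y$ on them are
\[
\sum_ic_i\sum_{j\in J_i}\zeta^j ,
\]
where the $J_i$ are proper subsets of $\Z/m$, not all empty, and $\zeta$ generates the $m$th roots of unity (so $\zeta=1$ if $p=m$). For non-empty $J_i$, either it or its complement has at most two elements, and it follows that the inner sum is non-zero. Thus $\operatorname{ad}y$ is invertible on $\h/\mathfrak m$. Hence $[\h_0,y]+\mathfrak m_1=\h_1$, and we may take $S^+$ to be the stabilizer of $\langle y\rangle$.

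Now $S^+$ contains $A$ and normalizes $C=C_H(y_s)^\circ$, where $y_s$ is the semisimple part of $y$. If $p\ne m$, each $y_i$ is regular semisimple in $\mathfrak{sl}_m$. Then $C=T'A$, for a maximal torus $T'$ independent of the $c_i$. If $p=m$, the semisimple part of $y_i$ is the identity matrix, so $C=M$ and $(C\cap G^+)^\circ=T_HA$. In both cases $C$ is defined over $K$ and $(C\cap G^+)^\circ/A$ is a torus. Lemma~\ref{rigid}(i) applies to $A\le S^+\le N_H(C)\cap G^+$.

If the $\Psi_i$ have full rank, then $A=1$ and $(S^+)^\circ\le(M\cap G^+)^\circ=T_H$. The stabilizer of $\langle y\rangle$ in $T_H$ is then finite.
\end{proof}

\section{The remaining cases}\label{rest}

We now work through Table~\ref{tab}. We take the first four rows a row at a time, and the five entries of the last row individually.

\subsection{Facts about spin modules}

We write $Q$ for an invariant quadratic form and $(\ ,\ )$ for its polar form.

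The group $\Spin_8$ has three $8$-dimensional modules $E_0,E_1,E_2$. The pointwise stabilizer of a $3$-space in one of them on which $Q$ is non-degenerate is $\Spin_5=\Sp_4$. It acts on each of the other two as two copies of its natural module, with $Q$ the pairing between the copies. So it is transitive on the vectors there of a given non-zero norm, with stabilizer $\SL_2$. Also, only its identity element fixes two generic vectors there.

Let $V$ be a half-spin module for $D_5$ and $E$ the natural module. There is an equivariant quadratic map $\gamma:V\to E$ with $Q\circ\gamma=0$; write $\gamma(w,w')$ for its polarization. Under $\Spin_8$ we have $V=E_1\oplus E_2$, and up to signs
\begin{equation}\label{hopf}
\gamma(s_1+s_2)=\bigl(Q(s_1),\ s_1s_2,\ Q(s_2)\bigr)\in K\oplus E_0\oplus K ,
\end{equation}
where $s_1s_2$ is the triality product.

Under $\SL_4\times\SL(F)\times\SL(F')$, with $F$ and $F'$ planes, we have
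\[
V=(K^4\otimes F)\oplus(K^{4*}\otimes F'),\qquad E=\textstyle\bigwedge^2K^4\perp(F\otimes F').
\]
Put $w_i=e_i\otimes u_i+e_i^*\otimes u_i'$ for $1\le i\le4$, and write $[ij]=u_i\wedge u_j$ and $[ij]'=u_i'\wedge u_j'$. Then up to signs
\begin{equation}\label{gam}
\gamma(w_i)=u_i\otimes u_i',\qquad\gamma(w_i,w_j)=[ij]\,e_i\wedge e_j+[ij]'\,e_l\wedge e_m ,
\end{equation}
where $\{i,j,l,m\}=\{1,2,3,4\}$.

\subsection{Cases treated together}

\begin{prop}\label{dense}
In the first row of Table~\ref{tab} there is a dense orbit, so $S$ is rigid.
\end{prop}

\begin{proof}
Natural modules are covered by Witt's theorem, single bilinear forms and binary cubics by their normal forms, the tensor products by the Lang--Steinberg theorem, and $(A_{2m},\om_2,2)$ by (Q5). Leaving aside $A_3$, $B_3$, $B_4$ and $G_2$, in each other case $V\otimes K^k$ is the degree $1$ part of the grading of $F_4$, $E_6$, $E_7$ or $E_8$ defined by a simple root. So (Q4) applies.

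For $A_3$, the module is the space of cubic forms modulo cubes. Let $f=\sum_{i<j<l}x_ix_jx_l$, and suppose $\sum a_{ij}x_i\partial_jf\in\langle f\rangle$. The coefficients of the $x_i^2x_l$ give $\sum_{j\ne i,l}a_{ij}=0$, so $(a_{ij})$ is diagonal. The remaining coefficients make it scalar. Thus the orbit of $\langle f\rangle$ has dimension $15$.

The group $B_3$ is the stabilizer in $\Spin_8$ of a non-singular vector of $E_0$, and $V=E_1$. By the transitivity of $\Sp_4$ above, $B_3$ and $\Spin_8$ have the same orbits on bases of non-degenerate $3$-spaces of $E_1$. This settles $k\le3$.

The group $G_2$ is the stabilizer in $B_3$ of a non-singular $e\in E_1$. Here $V=e^\perp$, or $e^\perp/\langle e\rangle$ if $p=2$. It follows that $G_2$ is transitive on hyperbolic pairs, with stabilizer $\SL_2$, and this settles $k\le2$. If $p=2$, this $\SL_2$ acts on the orthogonal complement of the pair in $V$ as two copies of its natural module. It has a dense orbit on the lines there, which settles $k=3$.

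The group $B_4$ is the stabilizer in $D_5$ of a non-singular $v\in E$. For generic $w\in V$, the vectors $v$ and $\gamma(w)$ span a hyperbolic plane. By \eqref{hopf}, $w$ is a non-singular vector in the module $E_1$ for the pointwise stabilizer $\Spin_8$ of that plane. Now $B_4$ is transitive on the singular lines not orthogonal to $v$, and $\Spin_8$ is transitive on the non-singular lines of $E_1$.
\end{proof}

\begin{prop}\label{forms}
In the second row of Table~\ref{tab}, $S$ is rigid.
\end{prop}

\begin{proof}
Let $\lambda=\theta$ or $\theta_s$, with zero weight space $V_0\ne0$. The non-zero weights are roots $\alpha$ of multiplicity $1$, and we claim that $e_\alpha V_0\ne0$ for each of them. For $\theta$ this holds because $V$ is $\g$ modulo its centre. For $\theta_s$ these roots are conjugate, and if the claim failed then $V_0$ would be a submodule. So $\g v+V_0=V$ for generic $v\in V_0$. Hence $GV_0$ is dense, and Lemma~\ref{rigid}(ii) applies.

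A generic pencil of quadrics has $n$ singular members, whose radicals are independent lines. So $S$ normalizes a maximal torus. The same is true for $(A_1,\om_1+q\om_1,2)$, since a generic pencil contains two lines of tensors of rank $1$. A generic pencil of alternating forms on $K^{2m}$ has $m$ singular members, whose radicals are mutually orthogonal planes. So $(\SL_2)^m\le S\le N_G((\SL_2)^m)$. In all three cases Lemma~\ref{rigid}(i) applies.

A smooth plane cubic has a finite linear automorphism group, whose order involves only the primes $2$ and $3$. This settles $(A_2,3\om_1,1)$, where $p\ge5$.

The net of conics $\langle x_1^2+2tx_2x_3,\ x_2^2+2tx_3x_1,\ x_3^2+2tx_1x_2\rangle$ has Jacobian cubic
\[
(1+2t^3)x_1x_2x_3-t^2(x_1^3+x_2^3+x_3^3).
\]
So for $p\ge5$ a generic net has smooth Jacobian, and we argue as before. For $p=3$, the line $\langle x_1x_2x_3\rangle$ in the space of cubics modulo cubes has stabilizer $N_G(T)$ and an open orbit. Thus $S$ normalizes a maximal torus.
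\end{proof}

\begin{prop}\label{momentcases}
In the third row of Table~\ref{tab}, $S$ is rigid.
\end{prop}

\begin{proof}
We apply Lemma~\ref{moment}. For $k=1$ the module is symplectic, and $\phi(\langle v\rangle)$ is spanned by the functional $x\mapsto\frac12(xv,v)$. When $p=2$ we define this over $\Z$ and reduce. That is possible because $(xv,v)$ is even on the spin lattice, where no weight is half a root. It is also even on the lattice of primitive $3$-forms for $C_4$, where on the weight space for half a root it is $\pm\sum a_j^2$ with $\sum a_j=0$.

For $k=2$ the module is orthogonal, and $\phi(\langle v,w\rangle)$ is spanned by $x\mapsto(xv,w)$. This is alternating in $v$ and $w$. When $p=2$, the reason is that $v\mapsto(xv,v)$ defines a map from the Frobenius twist of $V$ to $\g^*$, and $2\lambda$ is not a root.

In the first five cases take the weights $\mu_i\in W\lambda$ listed below. No two of the $\pm\mu_i$ differ by a root. Put $v=\sum c_iv_{\mu_i}$ and $w=\sum v_{-\mu_i}$, with the $c_i$ generic. Then $\phi$ sends $\langle v+w\rangle$, or $\langle v,w\rangle$, to the line spanned by $\xi=\sum\pm c_i\mu_i$.
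\[
\begin{array}{c|l|c|c|c}
G&\mu_i&A&\operatorname{codim}V^A&\dim AC\\ \hline
B_2&\frac12(3,1),\ \frac12(-1,3)&1&0&10\\
C_4&(1,1,1,0),\ (-1,1,0,-1),\ (1,0,-1,-1)&1&0&36\\
B_5&\frac12(1,1,1,1,1)&A_4&30&25\\
B_6&\frac12(1,1,1,1,1,1),\ \frac12(1,1,1,-1,-1,-1)&A_2A_2&60&18\\
B_4&\frac12(1,1,1,1),\ \frac12(1,-1,-1,-1)&A_2&12&12
\end{array}
\]
In each case the coroots on which all the $\mu_i$ vanish modulo $p$ are those of $A$. So (a) and (b) hold.

In the last three cases $\lambda=\theta_s$. For $A_2$ and $C_n$ take $A=1$. For $F_4$ take the long $A_2$ orthogonal to the short simple roots; then (a) reads $2\cdot18=52-16$.

Let $L$ be the Levi subgroup for the short simple roots. It has type $A_{j-1}$ with $j\ge3$. Take $v\in V_0$ generic, and let $w$ range over the span of the weight spaces for the roots of $L$. Since $e_\alpha v\ne0$ for short $\alpha$, we obtain every element of $\g^*$ supported on the roots of $L$. These are the images of the matrices with zero diagonal under the $L$-map $\mathfrak{sl}_j=\mathfrak{pgl}_j^*\to\g^*$. A non-scalar matrix of trace zero is conjugate to one with zero diagonal. So $\phi(Y)$ contains $\langle\xi\rangle$, for $\xi$ a generic combination of the roots of $L$. Each coroot outside $A$ pairs to $\pm1$ with some root of $L$, so (b) holds.
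\end{proof}

\begin{prop}\label{graded}
In the fourth row of Table~\ref{tab}, $S$ is rigid. It is finite for $(D_5,\om_5,4)$ and $(D_8,\om_8,1)$.
\end{prop}

\begin{proof}
The first five entries have $p\ne2$. They come from the involution inverting a maximal torus of $H=\SL_j$, $\SL_3$, $G_2$, $F_4$ or $E_6$ respectively, so Lemma~\ref{cartan} applies.

For $(D_5,\om_5,4)$ with $p\ne2$, take $H=E_8$ and lift an element $w$ of its Weyl group with $w^2=-1$. All lifts of $-1$ are involutions, so the lift of $w$ has order $4$. It permutes the roots freely, so $\dim\h_0=60$. By the classification through Kac coordinates, $G^+=D_5A_3$ and $\h_1=V\otimes K^4$. The roots $\alpha$ and $w\alpha$ are orthogonal, so they are independent modulo $p$. Thus no root vanishes on an eigenspace of $w$, and Lemma~\ref{cartan} applies.

The other entries come from $E_6$, $E_7$ or $E_8$, graded modulo $m$ by a simple root whose coefficient in the highest root is $m$. We check the hypothesis of Lemma~\ref{cyclic}. For $m=2$, where $G^+=A_5A_1$, $D_6A_1$, $A_7$, $E_7A_1$ or $D_8$, take any maximal orthogonal set of roots of degree $1$. For $m=3$ and $5$ we list the roots of degree $1$ in the $\Psi_i$.

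For $A_8<E_8$, these roots are $3$-subsets of nine points, with inner product $|I\cap J|-1$. The four parallel classes of lines in $\mathbb F_3^2$ give a subsystem $(A_2)^4$.

The gradings with $G^+=A_5A_2<E_7$ and $G^+=E_6A_2<E_8$ both contain a graded $E_6$ whose degree $1$ part is $K^3\otimes K^3\otimes K^3$. The roots orthogonal to this $E_6$ have degree $0$. Label its roots of degree $1$ by $(i,j,l)\in\mathbb F_3^3$; the inner product of two labels is one less than the number of places where they agree. The three cosets of $\langle(1,1,1)\rangle$ in the plane $i+j+l=0$ give $(A_2)^3$.

For $A_4A_4<E_8$, the roots of degree $1$ are pairs $(I,a)$, with $I$ a $2$-subset of $\mathbb F_5$ and $a\in\mathbb F_5$. The inner product is $|I\cap J|+\delta_{ab}-1$. The families $(\{a\pm1\},a)$ and $(\{a\pm2\},a)$ give $(A_4)^2$.
\end{proof}

\subsection{Individual cases}

\begin{prop}\label{G2}
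For $(G_2,\om_1,3)$ with $p\ne2$, $S$ is rigid.
\end{prop}

\begin{proof}
Regard $V$ as the space of imaginary octonions. The stabilizer $\SL_2$ of a generic pair $w_1,w_2$ fixes $w_1\times w_2$. On the orthogonal complement of these three vectors it acts as two copies of its natural module. So $G_2$ is simply transitive on generic triples with given Gram matrix and given triple product. Restriction to the generic $3$-space therefore maps $S$ bijectively onto $\SO_3$, whence $S\cong\mathrm{PGL}_2$. Also $S$ fixes the associator of a basis, which is a non-singular vector. So $S$ lies in a conjugate of $\SL_3$. Every non-trivial $3$-dimensional representation of $\mathrm{PGL}_2$ has image conjugate to $\SO_3$.
\end{proof}

\begin{prop}
For $(B_5,\om_5,2)$, $S$ is rigid.
\end{prop}

\begin{proof}
We use the proof of Lemma~\ref{cyclic} for $G^+=D_6A_1<E_7$. Split the natural module for $D_6$ into three orthogonal $4$-spaces. This gives a subgroup $AA'$, with $A$ and $A'$ of type $(A_1)^3$. The roots of degree $1$ orthogonal to $A$ are the weights $(\pm,\pm,\pm,\pm)$ of $A'A_1$. Take $\Psi_i=\{\pm\beta_i\}$ to be the four opposite pairs with an even number of minus signs. Then $A$ is the group so named in the lemma.

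Up to isomorphism, $S$ is the subgroup fixing a generic vector $v$ of the natural module inside the $D_6$-stabilizer of the plane. The three components of $v$ have distinct non-zero norms. So $S$ normalizes each factor of $A$, and $S\cap A=1$.

Suppose $p\ne2$. Then $\tor'\cap\h_0\subseteq\operatorname{Lie}A$, so $S^+/A$ is finite. A unipotent element of $S^+$ fixes $y$, which is conjugate to $\sum c_ih_{\beta_i}$. An element of the Weyl group fixing that vector fixes each $\beta_i$ modulo $p$. It therefore fixes each $\beta_i$, and lies in the Weyl group of $A$. Thus $C_H(y)=T'A$, and all unipotent elements of $S^+$ lie in $A$. So $S$ is finite of order prime to $p$.

Suppose $p=2$. The group $S^+$ normalizes $T_HA$. An element of $S^+$ normalizing each factor of $A$ can therefore be adjusted by $A$ so that it normalizes $T_H$ and induces an element of the Weyl group of $A'A_1$, that is, a change of signs. The $c_i$ are generic, so it preserves each pair $\pm\beta_i$. Hence it changes all four signs or none. If it changes none, it lies in $T_H$ and is killed by each $2\beta_i$, so it lies in $A$. Thus $|S|\le2$.

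In both cases Lemma~\ref{rigid}(iii) applies.
\end{proof}

\begin{prop}\label{D5}
For $(D_5,\om_5,4)$ with $p=2$, $S$ is finite and rigid.
\end{prop}

\begin{proof}
The subspaces $U=\langle w_1,\dots,w_4\rangle$ of \eqref{gam} form a variety $Y$ of dimension $12$. As $p=2$, the polarization of $\gamma$ is a linear map $\bigwedge^2U\to E$. Compare the pull-back of the form on $E$ with the wedge pairing on $\bigwedge^2U$. For generic $U\in Y$ the eigenvalues $[ij][lm]+[ij]'[lm]'$ are distinct and non-zero, and the eigenspaces are $\langle w_i\wedge w_j,\,w_l\wedge w_m\rangle$.

So $U$ determines the set of four lines $\langle w_i\rangle$. It also determines the set of three planes $P_1,P_2,P_3$ of the form $\langle e_i\wedge e_j,\,e_l\wedge e_m\rangle$. The stabilizer of this set of planes has dimension $9$. Hence $\dim GY\ge45+12-9=\dim X$, and we may take $S$ to be the stabilizer of $U$.

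Now $S$ permutes the four points $\langle u_i\otimes u_i'\rangle$ of the quadric $\mathbb P(F)\times\mathbb P(F')$. The two cross-ratios are algebraically independent. So $S$ preserves each ruling, and it induces only permutations in the Klein four-group. An element inducing the identity is trivial on $F\otimes F'$, so it fixes each $\gamma(w_i)$ and hence each $w_i$. It is then trivial, because the vectors \eqref{gam} span $E$. If $|S|\le2$, we are done by Lemma~\ref{rigid}(iii).

Suppose $S=\{1,g_1,g_2,g_3\}$. Then $F\otimes F'$ is the regular $S$-module, generated by the singular vector $x=\gamma(w_1)$. With suitable numbering, $g_i$ is trivial on $P_i$ and interchanges the singular lines of $P_j$ for $j\ne i$. Put $b_i=(x,g_ix)$ and $b=b_1+b_2+b_3$. We have $b\ne0$, since otherwise $\sum_{g\in S}gx$ would lie in the radical of $F\otimes F'$.

Choose singular $x_i\in P_i$ with $(x_i,g_jx_i)=b_i$ for $j\ne i$, and put
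\[
x'=b^{-1/2}(x+x_1+x_2+x_3).
\]
Then $Q(x')=0$ and $(x',g_ix')=1$ for all $i$. So $x'$ generates a non-degenerate regular submodule $E'$ whose isometry type is independent of $U$.

By the Krull--Schmidt theorem, $E'^\perp\cong P_1\oplus P_2\oplus P_3$ as a module. These summands are indecomposable, self-dual and pairwise non-isomorphic. So the form is non-degenerate on each, and they may be chosen orthogonal. On each of them $S$ acts through the interchange of a hyperbolic pair. Thus $S$ is conjugate in $\mathrm O(E)$ to a fixed $K$-subgroup, and it is rigid.
\end{proof}

\begin{prop}
For $(B_4,\om_4,3)$, $S$ is rigid.
\end{prop}

\begin{proof}
Up to isomorphism, $S$ is the stabilizer in $D_5$ of a generic pair $(U,v)\in\Gr_3(V)\times E$.

First, $S$ is faithful on $U$. Indeed, as in Proposition~\ref{dense}, an element fixing $v$ and one generic vector of $V$ lies in $\Spin_8$ and fixes a non-singular vector of $E_1$. If it fixes two more generic vectors, it lies in $\Sp_4$ and fixes two generic vectors of $E_2$. It is then trivial.

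Next, $S$ preserves two quadratic forms. One is $q_v=(v,\gamma(\cdot))$ on $U$. For the other, $Q\circ\gamma=0$ implies that $(\gamma(w),\gamma(w'))$ depends only on $w\wedge w'$. It defines a quadratic form $q_0$ on $\bigwedge^2U$, which does not involve $v$.

Specialize $U$ to $\langle w_1,w_2,w_3\rangle$ in \eqref{gam}. There $\gamma(U)$ spans a $6$-space, and $q_0$ is diagonal with coefficients $\pm[ij][ij]'$. So for generic $U$, the form $q_v$ is generic even relative to $q_0$. Also $q_0$ is non-degenerate if $p\ne2$. In that case $S$ preserves a generic pair of quadratic forms on $U$, so it is a $2$-group.

Let $p=2$. The polar form of $q_0$ is non-zero, since $(\gamma(w),\gamma(w',w''))$ does not vanish identically. Its radical is $\bigwedge^2L$ for a plane $L\subset U$. The radical $\langle w\rangle$ of the polar form of $q_v$ is a generic line, and $S$ fixes $w$. So $S$ acts faithfully on $L$. There it preserves the non-degenerate form $q_0(w\wedge\cdot)$ and the generic form $q_v|_L$. An element fixing both singular lines of the first form has a square fixing four lines, so it is trivial. Hence $|S|\le2$.

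In both cases Lemma~\ref{rigid}(iii) applies.
\end{proof}

\begin{prop}\label{B3}
For $(B_3,\om_3,4)$ there is a semi-generic stabilizer. There is a generic stabilizer if and only if $p\ne2$. For $p=2$ the same conclusions hold for the spin module of $C_3$.
\end{prop}

\begin{proof}
Let $G$ be the stabilizer in $\Spin_8$ of $v\in E_0$ with $Q(v)=1$, and let $V=E_1$. The $\Spin_8$-stabilizer of a non-degenerate $4$-space $U\subset E_1$ is $(A_1)^4.2$. Its identity component splits each $E_i$ into two orthogonal $4$-spaces, according to the three ways of pairing the four factors. The outer elements permute the factors by the double transposition which preserves both pairs for $E_1$. So they interchange the two summands in $E_0=E'\perp E''$.

Write $v=v'+v''$ accordingly. For $U$ in a dense open set, $Q(v')$ and $Q(v'')$ are distinct and non-zero. The stabilizer of $U$ in $G/Z(G)=\SO(E_0)_v$ is then
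\[
S_U=\SO(E')_{v'}\times\SO(E'')_{v''}\cong\SO_3\times\SO_3 .
\]
These groups are all conjugate in $\SO(E_0)$, so there is a semi-generic stabilizer.

If $p\ne2$, the fixed space $\langle v',v''\rangle$ of $S_U$ is non-degenerate. Its rotation group centralizes $S_U$ and is transitive on its vectors of norm $1$. So the conjugating elements can be chosen to fix $v$, and there is a generic stabilizer.

If $p=2$, the two simple factors of $S_U$ have fixed spaces $\langle v'\rangle\perp E''$ and $E'\perp\langle v''\rangle$. Their radicals are $\langle v'\rangle$ and $\langle v''\rangle$. So $S_U$ and $v$ determine $\{v',v''\}$, and the $G$-class of $S_U$ determines $Q(v')Q(v'')$. This is a non-constant function of $U$, so there is no generic stabilizer.

Finally, the special isogeny $B_3\to C_3$ is bijective and is given by the action on $v^\perp/\langle v\rangle$. The spaces $E'\cap v'^\perp$ and $E''\cap v''^\perp$ each embed in that module. So the isogeny maps $S_U$ isomorphically onto its image, and both conclusions pass to $C_3$.
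\end{proof}

We have now treated every entry of Table~\ref{tab}. With Lemma~\ref{exist}, this proves Theorem~\ref{main}(ii). For $k=1$ we have shown that $S$ is always rigid, so the same lemma gives Theorem~\ref{main}(i).

\end{document}
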